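\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dt}{\partial_t}
\newcommand{\ds}{\partial_s}
\newcommand{\nb}{\bar\nabla}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{On hypersurfaces of $\Sf^n\times\R$ and $\Hy^n\times\R$\\ with a canonical principal direction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Tojeiro's description of the hypersurfaces of $\Sf^n\times\R$, $\Hy^n\times\R$ and $\R^n\times \R$ for which the tangent component $T$ of the vertical vector field is a principal direction. By the Weingarten formula, $T$ is principal exactly when the horizontal direction of the normal is parallel along $T$. Both implications of the theorem follow from this observation and the Gauss lemma. The argument applies with any complete Riemannian manifold as the first factor.
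\end{abstract}

\section{Introduction}

Rotational hypersurfaces and constant angle hypersurfaces of $\Sf^n\times\R$ and $\Hy^n\times\R$ have a feature in common: wherever it is nonzero, the tangent component of the vertical vector field is a principal direction. Surfaces with this property were studied in \cite{dfv} and \cite{dmn}, and Tojeiro \cite{to} described such hypersurfaces in all dimensions in terms of parallel hypersurfaces of the first factor. His theorem was later extended to higher codimension \cite{mt}, to warped products \cite{gpr}, to an arbitrary first factor \cite{lr1}, \cite{lr2}, and to products of two space forms \cite{ct}. The purpose of this note is to give it a simpler proof.

To state the theorem, let $B^n$, $n\geq 2$, be a complete Riemannian manifold. The case treated in \cite{to} is that of the space forms $B^n=\Q^n_\epsilon$, namely $\Sf^n$, $\R^n$ and $\Hy^n$ for $\epsilon=1,0,-1$. Let $\dt$ be the unit vector field along the second factor of $B^n\times\R$. We call its multiples \emph{vertical} and the vectors orthogonal to it \emph{horizontal}. For a hypersurface $f=(p,h)\colon M^n\to B^n\times\R$ with a local unit normal $\eta$, write
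\begin{equation}\label{eq:T}
\dt=f_*T+\nu\eta .
\end{equation}
The function $\nu$ is the \emph{angle function} of $f$. We say that \emph{$T$ is a principal direction} if at every point it is an eigenvector of the shape operator $A$ of $f$. In particular, $T$ is then nowhere zero.

The models are built from a hypersurface $g\colon L^{n-1}\to B^n$ with unit normal $N$ and its parallel hypersurfaces
$$
g_s(x)=\exp_{g(x)}\bigl(sN(x)\bigr).
$$
In $\Sf^n$, $\R^n$ and $\Hy^n$ these are $\cos s\,g+\sin s\,N$, $g+sN$ and $\cosh s\,g+\sinh s\,N$, respectively. Given a smooth function $a$ on an open interval $I$ such that $a'$ has no zeros, define $f\colon L^{n-1}\times I\to B^n\times\R$ by
\begin{equation}\label{eq:model}
f(x,s)=\bigl(g_s(x),a(s)\bigr).
\end{equation}
The following is Theorem 1 of \cite{to} for $B^n=\Q^n_\epsilon$, and is due to de Lima and Roitman \cite{lr1} in general.

\begin{theorem}\label{thm:main}
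On the set of its regular points, the map \eqref{eq:model} is a hypersurface for which $T$ is a principal direction. Conversely, if $T$ is a principal direction of a hypersurface $f\colon M^n\to B^n\times\R$ and $\nu$ has no zeros, then every point of $M^n$ has a neighborhood, diffeomorphic to a product $L^{n-1}\times I$, on which $f$ takes the form \eqref{eq:model}.
\end{theorem}

The proof of the converse in \cite{to} has four steps. The angle function is shown to be constant along the level sets of $h$. A lemma on gradient fields then shows that the integral curves of $T$ are pregeodesics of $M^n$. A computation in the underlying flat space shows that their projections are pregeodesics of $\Q^n_\epsilon$. Finally, the projections are simultaneously reparametrized by arclength. The shortest proof we know of, that of \cite{lr1}, removes the third step by writing the hypersurface as a graph and applying the same lemma to the gradient of the graphing function, and keeps the other three. In \cite{gpr} the constancy of the angle is used instead to reduce the problem to the eikonal equation, whose solutions are known to be distance functions.

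Our proof needs none of these steps. It rests on Proposition \ref{prop:parallel} below, which says that $T$ is principal if and only if the unit vector field $\zeta$ in the direction of the horizontal part of $\eta$ is parallel along $T$. This single criterion gives both implications. In the converse it produces the unit speed geodesics $s\mapsto g_s(x)$ at once, and the Gauss lemma, which the direct statement requires anyway, then forces the height to depend on $s$ alone.

The plan of flowing from a level set of $h$ comes from \cite{to}. The field $\zeta$ appears in \cite{lr1} as the normal to the horizontal sections, and its parallelism on the models is used there for the direct statement. A close relative of Proposition \ref{prop:parallel} occurs in \cite{mt}, where the tangent spaces to the level sets of $h$ are shown to be constant along $T$ in the underlying flat space, as a consequence of the second step above. In $\R^3$ the geometric picture is the classical one of Monge's moulding surfaces, which are foliated by planar geodesic lines of curvature (see \cite{bg}).

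\section{Preliminaries}

Let $\nb$ be the Levi-Civita connection of $B^n\times\R$. The field $\dt$ is parallel. We identify horizontal vectors with vectors tangent to $B^n$, and on these $\nb$ is the connection of $B^n$.

For a family of parallel hypersurfaces $g_s$, let $N_s(x)=\partial g_s(x)/\partial s$. This is the velocity of a unit speed geodesic, so $\|N_s\|=1$ and $\nb_{\ds}N_s=0$. The Gauss lemma states that
\begin{equation}\label{eq:gauss}
\la {g_s}_*X,N_s\ra=0\quad\mbox{for all } X\in TL.
\end{equation}
Indeed, the left-hand side vanishes at $s=0$, and its derivative in $s$ is $\la\nb_{\ds}{g_s}_*X,N_s\ra=\la\nb_XN_s,N_s\ra=0$.

Now let $f\colon M^n\to B^n\times\R$ be a hypersurface on which $T$ has no zeros. By \eqref{eq:T}, this means that $\eta$ is nowhere vertical. Hence
\begin{equation}\label{eq:zeta}
\eta=\mu\zeta+\nu\dt,
\end{equation}
where $\mu$ is a smooth function without zeros and $\zeta$ is a smooth horizontal unit vector field along $f$, unique up to sign. By \eqref{eq:zeta} and \eqref{eq:T}, the plane $P=\spa\{\zeta,\dt\}$ is also spanned by $\eta$ and $f_*T$. Therefore, for $Y\in TM$,
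\begin{equation}\label{eq:P}
f_*Y\in P\quad\Longleftrightarrow\quad Y\mbox{ is a multiple of }T.
\end{equation}

\begin{proposition}\label{prop:parallel}
Suppose that $T$ has no zeros. Then $T$ is a principal direction if and only if $\nb_T\zeta=0$.
\end{proposition}

\noindent{\it Proof:} The Weingarten formula and \eqref{eq:zeta} give
$$
-f_*AT=\nb_T\eta=\bigl(T(\mu)\zeta+T(\nu)\dt\bigr)+\mu\nb_T\zeta .
$$
The term in parentheses lies in $P$. The last term is orthogonal to $P$, because $\zeta$ is horizontal and of unit length. So $f_*AT\in P$ if and only if $\nb_T\zeta=0$, and \eqref{eq:P} completes the proof.\qed

\section{The proof}

\noindent{\it Proof of Theorem \ref{thm:main}:} For the map \eqref{eq:model} we have $f_*X={g_s}_*X$ for $X\in TL$, and $f_*\ds=N_s+a'\dt$. By \eqref{eq:gauss}, the vector $a'N_s-\dt$ is normal to $f$ at regular points. Since $a'\neq0$, it follows that $T\neq 0$ and that we may take $\zeta=N_s$. Then $f_*\ds\in P$, so $\ds$ is a nonzero multiple of $T$ by \eqref{eq:P}. As $\nb_{\ds}N_s=0$, Proposition \ref{prop:parallel} shows that $T$ is a principal direction.

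For the converse, let $f=(p,h)$. Since $\nu\neq0$, no nonzero tangent vector is vertical, so $p_*$ is invertible. Define a vector field $E$ on $M^n$ by $p_*E=\zeta$. Then $f_*E=\zeta+E(h)\dt\in P$, so $E$ is a nonzero multiple of $T$ by \eqref{eq:P}. Using Proposition \ref{prop:parallel} for the first equation, we obtain
$$
\nb_E\zeta=0\quad\mbox{and}\quad E(h)=\la f_*E,\dt\ra=\la E,T\ra\neq0 .
$$
In particular, $E$ is transversal to the level sets of $h$. Its flow thus identifies a neighborhood of any given point with $L\times I$, in such a way that $E=\ds$ and $L=L\times\{0\}$ is a connected open piece of a level set.

The vectors tangent to $f(L)$ are horizontal and orthogonal to $\eta$, hence to $\zeta$. So $g=p|_L$ is a hypersurface of $B^n$ with unit normal $N=\zeta|_L$. Each curve $s\mapsto p(x,s)$ has the parallel field $\zeta$ as its velocity, and is therefore the geodesic that leaves $g(x)$ with velocity $N(x)$. That is,
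$$
p(x,s)=g_s(x)\quad\mbox{and}\quad\zeta(x,s)=N_s(x).
$$
For any $X\in TL$, equations \eqref{eq:zeta} and \eqref{eq:gauss} now give, at every point of $L\times I$,
$$
0=\la f_*X,\eta\ra=\mu\la{g_s}_*X,N_s\ra+\nu X(h)=\nu X(h).
$$
Since $\nu\neq0$ and $L$ is connected, $h(x,s)=a(s)$ for a smooth function $a$, and $a'=E(h)\neq0$. Thus $f$ has the form \eqref{eq:model}.\qed

\begin{remarks}{\em
$(i)$ The constancy of $\nu$ along the level sets of $h$, from which the earlier proofs start, is here a consequence of the theorem: the normal $a'N_s-\dt$ gives $\nu^2=1/(1+a'(s)^2)$.

\medskip
\noindent $(ii)$ The same argument describes $f$ near the zeros of $\nu$, if one flows along $E=T/\|T\|^2$ instead. Then $E(h)=1$, so the flow parameter can be taken to be the height $t$, with $L$ at height $t_0$. By \eqref{eq:P} we have $p_*E=\kappa\zeta$ for a smooth function $\kappa$. Define $g$ and $N$ as before, and put $\sigma(x,t)=\int_{t_0}^t\kappa(x,\tau)\,d\tau$. For fixed $x$, both $(p,\zeta)$ and $(g_\sigma,N_\sigma)$ solve the system $c'=\kappa Z$, $\nb_{d/dt}Z=0$ for a curve $c$ in $B^n$ and a vector field $Z$ along it. They agree at $t_0$, hence everywhere. Now \eqref{eq:gauss} gives $0=\la f_*X,\eta\ra=\mu X(\sigma)$ for $X\in TL$, so that
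$$
f(x,t)=\bigl(g_{\sigma(t)}(x),t\bigr).
$$
Vertical cylinders correspond to $\sigma=0$. For space forms this description is contained in \cite{mt}.
}\end{remarks}

\end{document}
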